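# Nucleation and stability of excitation wave segments on curved surfaces: an analytical theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized waves travelling along the equator of a large surface of revolution, in the free-boundary limit of the FitzHugh-Nagumo model. We prove that positive Gaussian curvature $\Gamma$ folds the branch of critical nuclei at a width of order $\Gamma^{-1/4}$ and shifts the excitability threshold by an explicit multiple of $\Gamma^{1/2}$. The nucleation instability disappears at the fold, and an oscillatory instability appears at a larger width. These effects require no gradient of curvature and occur on the sphere. The variation of $\Gamma$ controls a different mode, a sideways oscillation, whose growth rate we calculate. It is damped on a prolate spheroid but grows on the outside of a torus, so that the segments there are unstable unless mirror symmetry is imposed. We count all unstable eigenvalues in a disc whose radius is independent of the size of the surface. Excluding larger ones is reduced to a property of a single planar wave, which we do not prove.

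## 1. Introduction

Wave segments with two free ends are the threshold solutions of weakly excitable media. They have been proposed as a model of spreading depression in the cortex [1], and they can be maintained by feedback in the Belousov-Zhabotinsky reaction [2]. In a plane and without feedback, they either grow or disappear. Kneer, Schöll and Dahlem [3] simulated the FitzHugh-Nagumo (FHN) model on tori. They found that curvature displaces the nucleation boundary, and that the outside of a torus carries stable segments and segments of oscillating size. They attributed this to the gradient of the Gaussian curvature, and inferred a saddle-node bifurcation which their numerics could not resolve. All their solutions were constrained to be symmetric about the equator.

Analytical work on segments has concerned the plane. The free-boundary description is due to Pelcé and Sun [4] and to Karma [5], who computed the semi-infinite segment known as the critical finger. Hakim and Karma [6] developed a perturbation theory about this finger, and we use their idea of combining a solvability condition at the tip with a gently curved outer front. Finite segments were computed by Zykov and Showalter [7], and existence theorems for segments and fingers are given in [8, 9]. On curved surfaces there are results on propagation failure [10], spiral drift [11, 12] and pulses on warped cylinders [13]. To our knowledge the findings of [3] have not been derived. Here we derive the displacement, the fold and the onset of oscillations, identify their geometric cause, and remove the symmetry constraint on perturbations.

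Sect. 2 introduces the model. Sect. 3 states the results and proves them, treating in turn the nucleation branch, symmetric perturbations and sideways perturbations. Sect. 4 concludes. The Appendix contains the proofs of the auxiliary statements.

## 2. Model

The FHN system of [3] is
$$\partial_tu_1=3u_1-u_1^3-u_2+D\Delta_{LB}u_1,\qquad \partial_tu_2=\varepsilon(u_1+\beta).$$
For small $\varepsilon$ and $3\beta-\beta^3$ of order $\varepsilon^{1/3}$, the standard reduction [5, 6, 7] gives the outward normal velocity of the boundary of the excited region as
$$V=1-b\tau-\kappa,\qquad b=\frac{4\sqrt3\,\varepsilon}{(3\beta-\beta^3)^3}. \tag{1}$$
Here $\kappa$ is the geodesic curvature and $\tau$ is the time since the point became excited. The front has $\tau=0$ and enters recovered medium. The units of length and time are $D/c_0$ and $D/c_0^2$, where $c_0$ is the plane-wave speed. The parameter $b$ increases with the threshold $\beta$. All our theorems concern Eq. (1).

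The surface has the metric $dy^2+\rho(y)^2dx^2$ with $\rho(y)=\rho_1(\delta^2y)$, where $\rho_1$ is fixed, smooth and even, and $\rho_1(0)=1$. Thus $\delta\to0$ enlarges a surface of given shape. We put $\gamma=\rho'/\rho$ and normalize $\delta$ so that
$$\Gamma=-\rho''/\rho=\delta^4\left[\sigma+\sigma_2\delta^4y^2+O(\delta^8y^4)\right],\qquad \sigma\in\{-1,0,1\}.$$
The outside of a torus with radii $R>r$ has $\sigma=1$, $\delta^{-4}=r(R+r)$ and $\sigma_2=-R/2r$. Its inside has $\sigma=-1$. Spheroids have $\sigma=1$, with $\sigma_2>0$ if prolate and $\sigma_2<0$ if oblate.

A *segment* of half-width $w$ is a closed $C^1$ solution of (1), symmetric in $y$, which moves rigidly by $x\mapsto x+ct$ with $c>0$. Its front ($V>0$) and back ($V<0$) are graphs over $|y|<w$ that meet at two tips. We parametrize the half $y\ge0$ by arclength $s$, from the centre of the front to the centre of the back, and put $x=0$ at the tip. Let $\alpha$ be the angle between the outward normal and the $x$ direction. With $\hat c=c\rho$,
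$$y_s=\cos\alpha,\quad \rho x_s=-\sin\alpha,\quad \kappa=\alpha_s+\gamma\sin\alpha,\quad V=\hat c\cos\alpha,\quad a:=\hat c\sin\alpha .$$
Write $(\sin\alpha,\cos\alpha)=(S,C)$ on the front and $(n,-v)$ on the back. In terms of $d=w-y$, $X=S+n$ and $Z=b\tau-2$, Eq. (1) becomes
$$S_d=\hat cC-1+\gamma S,\qquad X_d=Z+\hat c(C-v)+\gamma X,\qquad Z_d=\frac b{\hat c}\Big(\frac SC+\frac nv\Big). \tag{2}$$
The boundary conditions are $(S,X,Z)=(1,2,-2)$ at $d=0$ and $S=X=0$ at $d=w$. For small $d$ the integrated equations are a contraction for $(C/\sqrt d,\,v/\sqrt d,\,\tau)$. Hence one solution leaves the tip, and it depends smoothly on the parameters.

Now displace the curve normally by $e^{\lambda t}\psi(s)$. This changes $V$ by $\lambda\psi+a\psi_s$ and $\kappa$ by $-\psi_{ss}-(\kappa^2+\Gamma)\psi$. Let the index $+$ denote the point of the front with the same $y$. The gradient of the front's arrival time is its normal divided by $V_+$. On the back, $\tau$ therefore changes by $[e^{-\lambda\tau}\psi_+-\cos(\alpha-\alpha_+)\psi]/V_+$. The eigenvalue problem is
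$$\mathcal L_\lambda\psi:=\psi_{ss}-a\psi_s+(\kappa^2+\Gamma-\lambda)\psi+\mathbf 1_{\rm back}\frac b{V_+}\left[\cos(\alpha-\alpha_+)\psi-e^{-\lambda\tau}\psi_+\right]=0, \tag{3}$$
with $\psi\in C^1$. *Even* modes have $\psi_s=0$ at both ends, and *odd* modes have $\psi=0$ there. The bracket vanishes at the tip, so a solution on the front continues uniquely to the back. Eigenvalues are counted as zeros of the analytic function of $\lambda$ given by the boundary condition on the back. Rotation about the axis gives the trivial even mode $\lambda=0$, $\psi=V$, which we omit from all counts.

## 3. Results

### 3.1. Overview of wave segments on a surface of revolution

Put $w=W/\delta$, $Y=\delta y$ and $q(Y)=\sigma Y^2/4$. Define $\Lambda(W)$ and $\phi>0$ by the principal eigenvalue problem
$$\phi''+q\phi=\Lambda\phi\ \text{ on }(0,W),\qquad \phi'(0)=\phi(W)=0,\quad\phi'(W)=-1, \tag{4}$$
and let $\mu(W)=q(W)-\Lambda(W)$. The medium enters through two constants, $b_c\in(\frac12,1)$ and $K>0$, defined in Lemma A below. Their published numerical values are $b_c\approx0.535$ and $K\approx0.63$ [6]. The proofs do not use these values.

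**Theorem 1 (nucleation branch).** *For $W$ in a compact interval of $(0,\infty)$ and small $\delta$, exactly one pair $(b,c)$ admits a segment of half-width $W/\delta$. It depends continuously on $W$, and*
$$c=1+2\Lambda(W)\delta^2+O(\delta^3),\qquad b=b_c-2K\mu(W)\delta^2+O(\delta^3). \tag{5}$$
*If $\sigma\le0$, then $\mu'<0$. If $\sigma=1$, the only critical point of $\mu$ is a nondegenerate minimum $W_f$, and $1.45<\mu(W_f)<1.47$. On an interval around $W_f$ the branch therefore turns back, at*
$$b_f=b_c-2K\mu(W_f)\,\Gamma(0)^{1/2}+O(\Gamma(0)^{3/4}). \tag{6}$$

In the next two theorems $W$ is fixed and $\delta$ is sufficiently small. We write $\mathcal D=\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le\lambda_0\}$, where $\lambda_0>0$ is small but independent of $\delta$.

**Theorem 2 (symmetric perturbations).** *There is a constant $W_H>\max(W_f,2.83)$ such that the following hold.*

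1. *If $\sigma\le0$, or if $\sigma=1$ and $W<W_f$, then $\mathcal D$ contains exactly one even eigenvalue. It is real and positive.*
2. *If $\sigma=1$ and $W_f<W<W_H$, then $\mathcal D$ contains no even eigenvalue.*
3. *If $\sigma=1$, then $\mathcal D$ contains exactly two even eigenvalues, both unstable, for $W$ in an open subset of $(W_H,\infty)$ containing all large $W$. Near the boundary of this set they are a nonreal conjugate pair.*

**Theorem 3 (sideways perturbations).** *Let $\sigma=1$. There is a conjugate pair of odd eigenvalues with*
$$\operatorname{Im}\lambda=\pm\delta^2(1+o(1)),\qquad \operatorname{Re}\lambda=-\sigma_2\Theta(W)\,\delta^4+o(\delta^4), \tag{7}$$
$$\Theta(W)=\frac{\langle Y^2k\rangle-\langle Y^2\rangle\langle k\rangle}{1+4\langle k\rangle^2}>0 .$$
*Here $k=-(\ln\phi)''$, and $\langle\cdot\rangle$ is the mean over $(0,W)$ with weight $\phi^2$. No other odd eigenvalue lies in $\mathcal D$. In particular, for every $W$ and every ratio $R/r$, the segment on the outside of a sufficiently large torus is linearly unstable.*

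The rest of the spectrum is controlled by a problem that involves neither the surface nor any parameter.

**Proposition 4.** *Suppose that, for the planar critical finger, Eq. (3) has no nonzero bounded solution with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. Then Theorems 2 and 3 hold with $\mathcal D$ replaced by the closed right half-plane. In that case the segments with $\sigma=1$, $\sigma_2>0$ and $W_f<W<W_H$ are spectrally stable against all perturbations.*

We have not proved this hypothesis. Theorems 1–3 do not depend on it.

### 3.2. Curvature-induced fold of the nucleation branch

We first define the solvability condition at the tip. Let $\Omega=\exp(-\int a\,ds)$, normalized to 1 at the tip. Let $L_\lambda$ be the operator (3) on the back without the term in $\psi_+$. Let $g$ solve $L_\lambda g=0$ with $g=1$ at the tip and the boundary condition at the centre of the back. For a semi-infinite wave we require $g$ to decay instead. Given $f$, solve $\mathcal L_\lambda\theta=f$ with $\theta=\theta_s=0$ at the tip, and put
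$$\mathcal T_\lambda[f]=\int_{\rm back}\Omega g\left(f+be^{-\lambda\tau}\theta_+/V_+\right)ds. \tag{8}$$
By Green's formula, this is the value of $\Omega(g\theta_s-g_s\theta)$ at the far end of the back. It vanishes exactly when $\theta$ satisfies the boundary condition there or, for a semi-infinite wave, has no exponentially growing part.

**Lemma A.** *In the plane, with $c=1$, there is $b_c\in(\frac12,1)$ for which (2) has a solution for all $d>0$ with $X,Z\to0$ exponentially. For this critical finger and $\lambda=0$, the function $g$ exists and is positive, and*
$$K:=-\mathcal T_0[V-b_c\tau]\,/\,\mathcal T_0[\tau]>0 .$$

Let $z$ be arclength along the front, measured from the tip, and let $\kappa_0(z)=2/(1+(1+z)^2)$.

**Lemma B.** *(a) There is a front of half-width $W/\delta$, with $c$ as in (5). Uniformly along it,*
$$y=w-z+O(1),\quad S=O((1+z)^{-1}),\quad \kappa=\kappa_0+O(\delta^2),\quad \delta\sqrt{2\Omega}=\phi(Y)+O(\delta).$$
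*Moreover $S(d)=S_0+(\hat c(w)-1)S_1+O(\delta^3)$, with an error constant polynomial in $d$. Here $S_0$ and $S_1$ are the planar solution and its derivative in $c$ at $c=1$.*

*(b) Let $\psi$ solve (3) on this front with $\psi=A$, $\psi_z=B$ at the tip, and let $\eta=\max(\delta,|\lambda|^{1/2})\to0$. For bounded $\eta z$, the function $\chi=\Omega^{1/2}\psi$ is $O(|A|+|B|/\eta)$. If $\eta z$ also stays away from zero, then $(\chi,\chi_z/\eta)$ is given, up to $o(|A|+|B|/\eta)$, by the solution of*
$$\chi_{zz}=[\lambda+\delta^2(\Lambda-q(W-\delta z))]\chi,\qquad \chi|_{z=0}=\sqrt2A,\quad\chi_z|_{z=0}=B/\sqrt2 .$$

**Proof of Theorem 1.** *Existence.* Take the front of Lemma B and a large fixed $d_0$. For $d\ge d_0$ the last two equations of (2) have the solution $X=Z=0$. Near it they are a small perturbation of the saddle $X_d=Z$, $Z_d=b_cX$.

By the contraction argument of the stable manifold theorem, the small solutions with $X(w)=0$ decay at least like $e^{-d/2}$ and fill a curve at $d=d_0$. This curve depends smoothly on $b$ and on the coefficients. The decay absorbs polynomial growth in changes of the coefficients, and the finite length $w$ has an exponentially small effect.

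A segment exists when the solution from the tip meets this curve. That is one scalar equation, and the critical finger satisfies it at $\delta=0$. Since $\gamma=O(\delta^3)$, Lemma B shows that the surface enters it only through the tip speed $\hat c(w)$, up to $O(\delta^3)$.

For a fixed curve, $V$ is proportional to $c$ and $\tau$ to $1/c$. The linearized matching equation is therefore
$$\mathcal T_0\left[(\hat c(w)-1)(V-b_c\tau)+(b-b_c)\tau\right]=0 .$$
As $\mathcal T_0[\tau]>0$, the implicit function theorem gives $b=b_c+K(\hat c(w)-1)+O(\delta^3)$. Finally $\hat c(w)=1-2\mu\delta^2+O(\delta^3)$, which proves (5).

*Uniqueness.* The solution of $(\rho S)_y=\rho(1-\hat cC)$ with $S|_{y=0}=0$ decreases strictly with $c$. If two such solutions reached $S=1$ at the same $w$, their difference, multiplied by $\rho$, would be positive and increasing near $w$. This is impossible, so $c$ is unique.

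The system for $(X,Z)$ is cooperative, and $Z_d$ has the sign of $X$. At a first zero of $X$ we have $Z<0$, because the equilibrium $(0,0)$ cannot be reached. Afterwards $X$ stays negative. Thus a segment has $X>0$ for $d<w$. By comparison, a larger $b$ then gives strictly larger $X$ and $Z$, and so $X(w)>0$. Hence $b$ is unique. Continuity in $W$ follows from uniqueness.

*Shape of $\mu$.* Differentiating (4) in $W$ gives $\Lambda'=1/\int_0^W\phi^2$. Integrating $[\phi'^2+(q-\Lambda)\phi^2]'=q'\phi^2$ then yields
$$\mu'\int_0^W\frac{\phi^2}{\phi(0)^2}\,dY=\Lambda+\frac\sigma2\int_0^W(W-Y)\frac{\phi^2}{\phi(0)^2}\,dY. \tag{9}$$
If $\sigma\le0$, then $\Lambda<0$ and so $\mu'<0$.

If $\sigma=1$, the right side has a positive derivative in $W$, because $\phi/\phi(0)$ increases pointwise with $\Lambda$. It tends to $-\infty$ as $W\to0$, and it is positive at the width $W_0$ where $\Lambda=0$. So it has one simple zero $W_f<W_0$. At $W_0$ we have $\phi\propto\sqrt Y J_{-1/4}(Y^2/4)$. The first zero of this Bessel function is $2.006\ldots$, so $2.83<W_0<2.84$.

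The number $\mu$ is the lowest even Dirichlet eigenvalue of $-\partial_Y^2+(W^2-Y^2)/4$, and the next is at least $9\pi^2/4W^2$. In the trial state $\cos(\pi Y/2W)$ this operator has mean
$$\bar\mu=\frac{\pi^2}{4W^2}+\Big(\frac16+\frac1{2\pi^2}\Big)W^2,\qquad\min\bar\mu=\sqrt{\pi^2/6+1/2}=1.464\ldots,$$
and variance below $0.00151W^4$. The inequalities of Rayleigh and Temple give
$$0\le\bar\mu-\mu\le \frac{0.00151W^6}{19.7-0.218W^4}.$$
On $(0,2]$, $[2,2.4]$ and $[2.4,2.84]$ the last expression is below $0.007$, $0.024$ and $0.15$, while $\bar\mu$ exceeds $1.464$, $1.48$ and $1.67$. The bounds on $\mu(W_f)$ follow. ∎

At fixed $W$, $\mu$ increases with $\sigma$. Relative to the plane, the branch thus moves to larger $\beta$ on the inside of a torus and to smaller $\beta$ on the outside. For $\sigma=-1$ we have $\mu\to-\infty$ as $W\to\infty$, so wide nuclei exist in the subexcitable regime $b>b_c$. These features were seen numerically in [3].

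### 3.3. Reduction of the eigenvalue problem

Let $\chi$ be the even or odd solution of $\chi''=(\ell+\Lambda-q)\chi$ on $[0,W]$, and define
$$E(\ell)=\ell\chi'(W)+q'(W)\chi(W). \tag{10}$$

**Lemma C.** *There are $\lambda_0,R_0>0$ such that, for small $\delta$, no eigenvalue has $\operatorname{Re}\lambda\ge0$ and $R_0\delta^2\le|\lambda|\le\lambda_0$. On bounded sets, the scaled eigenvalues $\lambda/\delta^2$ of either parity converge, with multiplicity, to the zeros of the corresponding $E$.*

**Proof.** We compare the perturbation with an almost rigid motion of the surface,
$$\xi=e^{\lambda x/c}\left[A\,\partial_y+h(y)\,\partial_x\right],\qquad h=H+\frac{\lambda A}c\int_y^w\rho^{-2}dy .$$
To first order, its flow changes only the coefficient $\rho$ of the metric. The relative change is $\tilde m=e^{\lambda x/c}m(y)$, where
$$m=A\gamma+\frac{\lambda h}c,\qquad m'=-\frac A{\rho^2}\Big(\frac{\lambda^2}{c^2}+\Gamma_*\Big),\qquad \Gamma_*:=\Gamma\rho^2+\rho'^2=\Gamma(0)+\int_0^y\Gamma'\rho^2dy. \tag{11}$$
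The normal component of $\xi$ is $\psi^\xi=e^{\lambda x/c}(A\sin\alpha+\rho h\cos\alpha)$. Its tip data are $A$ and
$$B=\lambda A/\hat c+\rho(1-\gamma)H, \tag{12}$$
so they can be matched to those of any solution $\psi$.

Moving the curve by the flow of $\xi$ is equivalent to keeping the curve and its values of $\tau$ and pulling back the metric. The latter changes $\alpha$ by $\tilde m\sin\alpha\cos\alpha$ and $ds$ by $\tilde m\sin^2\alpha\,ds$. Computing the resulting change of $V+\kappa$ gives $\mathcal L_\lambda\psi^\xi=-\mathcal R[m]$, with
$$\mathcal R[m]=(V\cos^2\alpha-\alpha_s\sin^2\alpha+\gamma\sin\alpha\cos^2\alpha)\tilde m+(\tilde m\sin\alpha\cos\alpha)_s+\tilde m_y\sin\alpha. \tag{13}$$
Apply (8) to $\theta=\psi-\psi^\xi$. The boundary condition for $\psi$ on the back becomes
$$\mathcal T_\lambda[\mathcal R[m]]+\Omega(g\psi^\xi_s-g_s\psi^\xi)\big|_{\rm end}=0 .$$

For small $\delta$ and $\lambda$, the operator $L_\lambda$ is close to $\partial_s^2-b_c$ far from the tip. Hence $g$ converges to its counterpart for the finger, and $\Omega g$ and $\Omega g_s$ are uniformly $O(e^{-d/2})$ there. Solutions on the front grow more slowly than $e^{d/8}$, and $x=O(\ln(2+d))$. So $\mathcal T_\lambda$ is uniformly bounded on functions of given polynomial growth, and the end term is exponentially small.

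Put $m_*=\max_{0\le y\le w}|\lambda^2/c^2+\Gamma_*|$. By (11), $m=m(w)+O(m_*|A|d)$. The eigenvalue condition is therefore, for some $\nu>0$,
$$\mathcal T_\lambda[\mathcal R[1]]\;m(w)+O(m_*|A|)+O\big(e^{-\nu/\delta}(|A|+|H|)\big)=0,\qquad m(w)=A\gamma(w)+\lambda H/c. \tag{14}$$

For the finger at $\lambda=0$, the uniform strain $m=1$ is produced by the field $(x+t)\partial_x$ in the comoving frame. This gives $\mathcal R[1]=V-b_c\tau-\mathcal L_0(x\cos\alpha)$. The function $x\cos\alpha$ has zero tip data and grows only logarithmically, so the last term does not contribute to $\mathcal T_0$. Thus $\mathcal T_\lambda[\mathcal R[1]]\to-K\mathcal T_0[\tau]\neq0$ as $\delta,\lambda\to0$.

Let $\lambda=\delta^2\ell$ with $\ell$ bounded. By Lemma B(b), the even or odd front solution has $A\to\chi(W)/\sqrt2$ and $H/\delta\to-\sqrt2\chi'(W)$. Also $\gamma(w)/\delta^3\to-2q'(W)$ and $m_*=O(\delta^4)$. Hence the left side of (14), divided by $\delta^3$, converges locally uniformly to a nonzero multiple of $E(\ell)$. Hurwitz's theorem gives the second assertion.

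If the first assertion failed, there would be eigenvalues with $\operatorname{Re}\lambda\ge0$, $\lambda\to0$ and $|\lambda|/\delta^2\to\infty$. For $z\ge|\lambda|^{-1/2}$, Eq. (22) of the Appendix reads $\chi_{zz}=\lambda(1+o(1))\chi$, on an interval much longer than $|\lambda|^{-1/2}$. Either boundary condition at the centre then forces $\chi_z/\chi\sim-\sqrt\lambda$ at $z=|\lambda|^{-1/2}$. Lemma B(b) and (12) give $H\sim-2\sqrt\lambda A$, so $m(w)\sim-2\lambda^{3/2}A$. This contradicts (14), since $m_*=O(|\lambda|^2)$. ∎

### 3.4. Curvature-induced stabilisation and size oscillations

Put $j=\phi\chi'-\phi'\chi$, so that $j'=\ell\phi\chi$ and $j(W)=\chi(W)$. Integrate the relations
$$(\chi'\phi'-\chi\phi'')'=\ell\chi\phi'+q'\phi\chi,\qquad 2\chi\phi'=(\phi\chi)'-j$$
over $(0,W)$, and integrate $q'j'$ by parts. For either parity this gives
$$2E(\ell)=(\ell^2+\sigma)\int_0^Wj\,dY+\ell(\ell+2\Lambda)\phi(0)\chi(0). \tag{15}$$

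**Counting zeros.** The Weyl function $\chi'(W)/\chi(W)$ maps the upper half-plane to itself and grows like $\sqrt\ell$. Its poles are negative numbers $-\ell_1>-\ell_2>\dots$, together with $0$ in the even case. Its partial fraction expansion gives
$$F(\ell):=\frac{E(\ell)}{\chi(W)}=F(0)+N_0\ell+\ell^2\sum_{n\ge1}\frac{p_n}{\ell_n(\ell+\ell_n)},\qquad p_n>0,\quad N_0\in\mathbb R .$$
For odd modes $F(0)=q'(W)$. For even modes $\chi(W)=\ell\int\phi\chi$, and so $F(0)=\mu'(W)$. Division by $\chi(W)$ removes the trivial eigenvalue.

If $F(0)<0$, then $F/\ell$ also maps the upper half-plane to itself. Its zeros are real, and it increases from $-\infty$ to $\infty$ on $\ell>0$. So $F$ has exactly one zero in the closed right half-plane.

If $F(0)>0$, write $F(i\omega)=F_1+i\omega F_2$, where
$$F_1=F(0)-\sum_n\frac{p_n\omega^2}{\ell_n^2+\omega^2},\qquad F_2=N_0+\sum_n\frac{p_n\omega^2}{\ell_n(\ell_n^2+\omega^2)} .$$
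For $\omega>0$, $F_1$ decreases and has one simple zero $\omega_*$. The function $F_2$ increases, and $F_1+\ell_1F_2$ does not increase. Since $F\sim\ell^{3/2}$, the argument principle gives three cases.

- If $F_2(\omega_*)>0$, then $\arg F(i\omega)$ runs from $0$ to $3\pi/4$, and there is no zero with $\operatorname{Re}\ell\ge0$.
- If $F_2(\omega_*)<0$, it runs to $-5\pi/4$, and there are two zeros with $\operatorname{Re}\ell>0$.
- If $F_2(\omega_*)=0$, the only zeros with $\operatorname{Re}\ell\ge0$ are the simple ones $\pm i\omega_*$. Any zero in the open half-plane would survive a small increase of $N_0$.

**Proof of Theorem 2.** Part 1 follows from $F(0)=\mu'<0$ and Lemma C. Now let $\sigma=1$. We determine the sign of $F_2(\omega_*)$ for $W>W_f$ by evaluating $F$ at $\ell=i$. At this value the odd solution is explicit:
$$\chi_o=\phi'+\tfrac i2Y\phi,\qquad\chi_o(W)=-1,\qquad\chi_o'(0)=(\Lambda+\tfrac i2)\phi(0). \tag{16}$$
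Let $\hat\chi$ be the solution at $\ell=i$ that vanishes at $W$, and put $G=-\hat\chi(0)/\hat\chi'(0)$. Then
$$\frac{|\hat\chi(0)|^2}G=\int_0^W\left[|\hat\chi'|^2+(\Lambda-q+i)|\hat\chi|^2\right]dY .$$
The real and imaginary parts are both positive, because $\Lambda$ is the principal eigenvalue. So $-\pi/2<\arg G<0$.

For the even solution $\chi$, the definition of $G$ and the constancy of the Wronskian of $\chi$ and $\chi_o$ give
$$\frac{\chi(0)}{\chi(W)}=-G\chi_o'(0),\qquad F(i)=-i\,\chi_o'(0)^2G. \tag{17}$$
The second formula uses that the odd function $E$ vanishes at $i$, by (15). With $\vartheta=\arg(\Lambda+i/2)\in(0,\pi)$ we obtain
$$2\vartheta-\pi<\arg F(i)<2\vartheta-\pi/2. \tag{18}$$

*The width $W_0$.* Here $\vartheta=\pi/2$, so $F_1(1)$ and $F_2(1)$ are positive. Hence $\omega_*>1$ and $F_2(\omega_*)>0$.

*Widths in $(W_f,W_0]$.* By continuity it suffices to exclude a zero $i\omega$ with $\omega>0$. Here $\Lambda\le0$, so (18) gives $0<\arg F(i)<3\pi/2$. A zero with $\omega\ge1$ would imply $F_1(1)\ge0\ge F_2(1)$, which contradicts this.

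For a zero with $\omega<1$, normalize $\chi(0)=1$. Eq. (15) gives
$$(1-\omega^2)\int_0^W(W-Y)\phi\,\operatorname{Im}\chi\,dY=-\omega\phi(0)<0. \tag{19}$$
Since $\operatorname{Im}(\bar\chi\chi')=\omega\int_0^Y|\chi|^2$, the phase of $\chi$ increases with $Y$. By the product formula $\chi(W)\propto\ell\prod(1+\ell/\ell_n)$, its final value is $\pi/2+\sum\arctan(\omega/\ell_n)$, which increases with $\omega$. At $\omega=1$ this value tends to $\pi/2$ as $W\to0$. By (17) it lies in $(0,\pi)$ modulo $2\pi$ for all $W\le W_0$. It therefore stays below $\pi$. Hence $\operatorname{Im}\chi>0$, contradicting (19).

*Large widths.* The numbers $\mu$ and $\mu+\ell_1$ are the first two even eigenvalues of $-\partial_Y^2+(W^2-Y^2)/4$. Put $t=(W/2)^{1/3}(W-Y)$ and divide the operator by $(W/2)^{2/3}$. The potential then tends to $t$ and is at least $t/2$. By the min-max principle the two scaled eigenvalues tend to distinct eigenvalues of the Airy operator.

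Consequently $\ell_1\to\infty$, $\Lambda\to\infty$ and $\vartheta\to0$. Eq. (18) gives $F_2(1)<0$ and $F_1(1)<|F_2(1)|\tan2\vartheta$, so $F_1(1)+\ell_1F_2(1)<0$. It follows that $F_2(\omega_*)<0$: use the monotonicity of $F_2$ if $\omega_*\le1$, and that of $F_1+\ell_1F_2$ otherwise.

Define $W_H$ as the smallest $W>W_f$ with $F_2(\omega_*)=0$. We have shown $W_0<W_H<\infty$. The set in part 3 is $\{F_2(\omega_*)<0\}$, and near its boundary the two zeros are close to $\pm i\omega_*$. Lemma C transfers these counts to (3). ∎

### 3.5. Sideways instability on the torus

**Proof of Theorem 3.** For odd modes $F(0)>0$, and $E(\pm i)=0$ by (15). This is the third case of the count above. By Lemma C there is a pair of eigenvalues with $\lambda/\delta^2\to\pm i$, and no other odd eigenvalue lies in $\mathcal D$. It remains to find the real part.

Take $\lambda/\delta^2\to i$, and normalize the eigenfunction so that $\Omega^{1/2}\psi\to\chi_o$ on the front. Let $A,H$ be its tip parameters. Let $\xi^0$ be the field of Sect. 3.3 with the same $A$, and with $H^0$ chosen so that $h(0)=0$. Its normal component and its strain $m^0$ vanish at $y=0$. Green's formula on the front and (12) give
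$$A\rho(1-\gamma)(H-H^0)=-\int_{\rm front}\Omega\psi\,\mathcal R[m^0]\,ds .$$
By (11), $m^0=O(m_*/\delta)$. By (13) and Lemma B(a), $\mathcal R[m^0]$ has the same bound and equals $m^0+o(m_*/\delta)$ for $Y<W$. Now insert $m(w)=m^0(w)+\lambda(H-H^0)/c$. Lemma B and dominated convergence yield
$$\sqrt2A\,m(w)=\chi_o(W)m^0(w)-i\int_0^W\phi\chi_om^0\,dY+o(m_*/\delta)=\int_0^Wj\,\partial_Ym^0\,dY+o(m_*/\delta).$$
On the other hand, (14) says that $m(w)=O(m_*+e^{-\nu/\delta})$. Substituting (11), we obtain an averaged form of the Jacobi equation for geodesics:
$$\int_0^W\Big(\frac{\lambda^2}{c^2}+\Gamma_*\Big)j\,dY=o(m_*)+O(e^{-\nu/\delta}). \tag{20}$$

Here $\Gamma_*=\delta^4+\sigma_2\delta^6Y^2+O(\delta^8)$, so $m_*\le|\lambda^2/c^2+\delta^4|+O(\delta^6)$. From (16), $j=-\phi^2(k-i/2)$, whose integral is nonzero. Therefore
$$\frac{\lambda^2}{c^2}+\delta^4=-\sigma_2\delta^6\,\frac{\langle Y^2k\rangle-\frac i2\langle Y^2\rangle}{\langle k\rangle-\frac i2}+o(\delta^6).$$
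Taking the imaginary part gives (7).

To see that $\Theta>0$, put $p=-\phi'/\phi$. Then $k=p'=p^2+q-\Lambda$, and
$$k''-2pk'=2k^2+\tfrac12>0,\qquad k'(0)=0 .$$
So $k$ is strictly increasing, and its covariance with $Y^2$ is positive. ∎

## 4. Conclusions

In the free-boundary limit, the value of the Gaussian curvature and its variation act on different modes of a wave segment. The value governs the size. In physical units, with the published value of $K$, the fold lies at
$$b_c-b_f\approx1.8\,(D/c_0)\sqrt\Gamma ,$$
at a width of order $(D/c_0)^{1/2}\Gamma^{-1/4}$. As $\beta$ decreases through the fold, two segments appear. The wider one is free of the nucleation instability and later acquires an oscillatory one. This is the order of events reported in [3]. It also holds on a sphere, so a gradient of curvature is not its cause.

The variation of the curvature governs the sideways motion. This motion is damped where the equator is a nondegenerate minimum of $\Gamma>0$ and amplified where it is a nondegenerate maximum, as on a torus. The no-flux conditions on the equator used in [3] exclude this mode. Its growth rate is of order $\Gamma$, compared with a frequency of order $\Gamma^{1/2}$, so observing it requires many revolutions.

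The results have three limits. They concern Eq. (1) on large surfaces, so the comparison with the simulations of [3], where $\varepsilon=0.36$, is qualitative. They are spectral, and we have not constructed the periodic solutions expected near $W_H$. Finally, stability in the whole right half-plane rests on the hypothesis of Proposition 4, whereas the fold and all the instabilities are unconditional.

## Appendix

### The critical finger

We prove Lemma A. For $\hat c=1$ and $\gamma=0$ the front is explicit [5, 6]. With $\zeta=1+z$,
$$S=\frac{2\zeta}{1+\zeta^2},\qquad C=\frac{\zeta^2-1}{\zeta^2+1},\qquad\Omega=\frac{1+\zeta^2}2,\qquad d_z=C,\qquad \zeta S=1+C .$$

*Existence.* The function $J=(n-S)_d=b\tau-v-C$ satisfies
$$J_d=(b-\kappa_0)\tau_d+(n/v)J,\qquad J(0)=0 .$$
Since $\kappa_0$ decreases from 1, for $b<1$ the function $J$ starts negative. As long as $\tau_d>0$ it has at most one further zero, after which it is positive. So the solution enters the region $|n|<S$, $Z<0$.

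It can leave this region in two ways. The first is through $X=0$, where $X_d=Z<0$. The second is through $Z=0$ or $n=S$, where $Z_d>0$ or $J>0$ respectively. Both alternatives are open in $b$, and they are disjoint because $X=Z=0$ cannot be reached. The first occurs for $b=0$, when $X_d\le-2$. The second occurs for $b$ near 1, because $b=1$ gives $n>S$ for small $d$.

Hence for some $b=b_c\in(0,1)$ the solution never leaves. Then $X\to0$, and $Z$ increases to a limit, which must be 0 by (2). The equations tend to the saddle $X_d=Z$, $Z_d=bX$. So the decay is exponential, and $Z/X\to-\sqrt b$.

*The bound $b_c>\frac12$.* Write $S=\sin(P+M)$ and $n=\sin(P-M)$, with $P,M>0$ and $P+M<\pi/2$. Eq. (2) gives
$$4(\cos P)_\tau=|Z|\cos M+(2-|Z|)\tan P\sin M .$$
The function $Q=Z^2-4(1-\cos P)$ vanishes at the tip and at infinity. If $b\le\frac12$, then
$$Q_\tau\ge\sin M\,\left[(2-|Z|)\tan P-|Z|\tan(M/2)\right].$$
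The right side is positive wherever $|Z|\le2\sin P$, because $(1-\sin P)/\cos P=\tan(\pi/4-P/2)>\tan(M/2)$.

That condition holds for large $d$, where $|Z|<X\le2\sin P$. So $Q$ increases to 0 at infinity and must have a negative minimum. But the condition also holds wherever $Q<0$, so $Q_\tau>0$ at this minimum, a contradiction.

*The bound $\kappa<1$.* On the back, $\kappa=1-b\tau+v$ and $\kappa_s=n(\kappa-b)-bvS/C$. At the tip, $\kappa=1$ and $\kappa_s=1-2b<0$. At any later point with $\kappa=1$, the inequalities $n<S$ and $v>C$ give $\kappa_s<(1-2b)S<0$. Hence $\kappa<1$, that is, $v<b\tau$.

*Positivity of $g$.* From $\mathcal L_0V=0$ we get, for any function $u$ on the back,
$$L_0(vu)=-bu+v\,\mathcal Au,\qquad \mathcal Au:=\frac{(\Omega v^2u_s)_s}{\Omega v^2}.$$
The tip is a regular singular point of $L_0$ with exponents 0 and 1, so the decaying solution $vu$ is continuous there. If it vanished at a point $s_1$, possibly the tip, then $\int_{s_1}^\infty\Omega(v^2u_s^2+bvu^2)\,ds=0$, which is impossible. So it can be normalized to $g>0$.

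*Positivity of $K$.* On the front, the solution of $\mathcal L_0\theta=V$ with zero tip data is $\theta=Cu(d)$, where $u(0)=0$ and $(\Omega C^3u_d)_z=\Omega C^2$. Equivalently,
$$C^2u_{dd}+S(3-2C)u_d=1 .$$
Define $\bar u$ by $\bar u(0)=0$ and $\bar u_d=\zeta/3$. For $\bar u$ the left side equals $1+\frac23C(1-C)\ge1$, and so $u\le\bar u$. On the back,
$$3\mathcal A\bar u=v^2/C+\zeta n(3\kappa-v).$$

The first term is less than 2. This is clear if $C>\frac12$. Otherwise $z<1$, and $n_d=-\kappa>-1$ gives $v^2\le2(1-n)\le2d\le2zC<2C$.

For the second term, $\zeta|n|\le1+C\le1+v$. Also $\kappa<1$ and $b\tau<2$ give $|3\kappa-v|\le3-v$. So this term is at most $(1+v)(3-v)\le4$, and $\mathcal A\bar u<2$.

Since $v\bar u$ has zero tip data, $\int\Omega g\,L_0(v\bar u)\,ds=0$. Therefore
$$\int\Omega g\,bu\,ds\le\int\Omega g\,v\mathcal A\bar u\,ds<\int\Omega g\,2v\,ds<\int\Omega g\,(v+b\tau)\,ds .$$
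This says $\mathcal T_0[V-b\tau]<0$. Since $\mathcal T_0[\tau]=\int\Omega g\tau\,ds>0$, we have $K>0$. ∎

### The wave front

We prove Lemma B. On the front, $\cot(\alpha/2)$ satisfies a Riccati equation in $z$. Its solution is $f_1/f_2$, where $f_1(0)=f_2(0)=1$ and
$$\partial_zf_1=\tfrac12(1+\hat c)f_2-\gamma f_1,\qquad\partial_zf_2=\tfrac12(\hat c-1)f_1,\qquad y_z=-1+\frac{2f_2^2}{f_1^2+f_2^2}. \tag{21}$$

(a) Take $c=1+2\delta^2\Lambda$ with a trial value $\Lambda$ near $\Lambda(W)$. Then $\hat c=1+2\delta^2(\Lambda-q)+O(\delta^4)$ and $\gamma=O(\delta^3)$. Let $\phi$ solve the equation in (4) with the given data at $W$; it is positive on $[0,W)$.

As long as $f_1$ is comparable to $1+z$ and $f_2$ is bounded, we have $y=w-z+O(1)$. Gronwall's inequality in $\delta z$ then gives $(\delta f_1,f_2)=(\phi,-\phi')+O(\delta)$. Direct integration gives $f_2=1+O(\delta^2(1+z)^2)$, and the same for $f_1/(1+z)$. Together these estimates preserve the assumed bounds, and $f_1>|f_2|$, all the way to $y=0$.

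The boundary condition there is $f_2=0$. Since $\phi'(0)$ has a simple zero at $\Lambda(W)$, it holds for some $\Lambda=\Lambda(W)+O(\delta)$. The estimates for $S=2f_1f_2/(f_1^2+f_2^2)$ and $\kappa=1-\hat cC$ follow. So does that for $\Omega$, because $\partial_z\ln(f_1^2+f_2^2)=a+O(\delta^3)$.

Finally, $\hat c=\hat c(w)+O(\delta^3d)$, and the solutions of (21) with $\hat c=1$, $\gamma=0$ grow linearly. One iteration of (21) about that case gives the expansion of $S(d)$.

(b) On the front $a_s=V\kappa$, $a^2=\hat c^2-V^2$ and $V=1-\kappa$. Hence (3) is equivalent to
$$\chi_{zz}=\left[\lambda+\tfrac14(\hat c^2-1)-\tfrac34\kappa^2-\Gamma\right]\chi. \tag{22}$$
By (a), the bracket equals
$$-\tfrac34\kappa_0^2+\lambda+\delta^2(\Lambda-q)+O\big(\delta^3+\delta^2(1+z)^{-2}\big).$$
With only the first term present, the two translations of the finger give the solutions
$$\chi_1=\frac{\sqrt2\,\zeta}{\sqrt{1+\zeta^2}}=\sqrt2+O(\zeta^{-2}),\qquad\chi_2=\frac{\zeta^2-1}{\sqrt{2(1+\zeta^2)}}=\frac z{\sqrt2}+O(1),$$
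whose Wronskian is 1.

Variation of constants gives a Volterra equation for $\chi$. Its free term is $A\chi_1+(B+O(\delta^2)A)\chi_2$. Its kernel is $\chi_2(z)\chi_1(z')-\chi_1(z)\chi_2(z')$, multiplied by the remaining terms of the bracket. In the variable $\eta z$ the free term is $O(|A|+|B|/\eta)$ and the kernel is uniformly bounded. Away from $\eta z=0$, both approach those of the stated initial value problem, together with their first derivatives in $\eta z$. Gronwall's inequality and dominated convergence finish the proof. ∎

### Eigenvalues of order one and larger

We prove Proposition 4. Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge2$. Put $\chi=\Omega^{1/2}\psi$ on the whole half-curve and $\mathcal N=\|\chi_s\|_2^2+|\lambda|\,\|\chi\|_2^2$.

On the back, $\ln(\Omega/\Omega_+)=-\int\hat c^2d\tau$ and $C/v$ are uniformly bounded, and so is $v/C$. At arclength $t\le1$ from the tip, $V_+$ and $\tau$ are comparable to $t$. There the bracket in (3) is
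$$O\big(t^{1/2}\|\chi_s\|_2+\min(|\lambda|t,1)\|\chi\|_\infty\big).$$
Multiply (3) by $\Omega\bar\psi$, integrate, and use $\|\chi\|_\infty^2=O(|\lambda|^{-1/2}\mathcal N)$. This gives
$$\mathcal N=O\left(\|\chi\|_2^2+\|\chi\|_\infty\|\chi_s\|_2+\|\chi\|_\infty^2\ln|\lambda|\right)=O(|\lambda|^{-1/4}\mathcal N).$$
Hence the eigenvalues in the closed right half-plane are bounded uniformly in $\delta$.

Suppose that such eigenvalues tend to $\lambda\neq0$ as $\delta\to0$, and normalize $|A|+|B|=1$. Far from the tip the front equation is close to $\psi_{ss}=\lambda\psi$. The back equation is close to $\psi_{ss}=(\lambda+b_c)\psi$, forced by the front. Both have exponential dichotomies, so the boundary conditions force $\psi$ to decay away from the tip, uniformly in $\delta$. A subsequence then converges to a nonzero bounded solution for the finger, contrary to the hypothesis. ∎

## References

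[1] M. A. Dahlem and N. Hadjikhani, PLoS ONE **4**, e5007 (2009).

[2] E. Mihaliuk, T. Sakurai, F. Chirila and K. Showalter, Phys. Rev. E **65**, 065602 (2002).

[3] F. Kneer, E. Schöll and M. A. Dahlem, New J. Phys. **16**, 053010 (2014); arXiv:1403.1716.

[4] P. Pelcé and J. Sun, Physica D **48**, 353 (1991).

[5] A. Karma, Phys. Rev. Lett. **66**, 2274 (1991).

[6] V. Hakim and A. Karma, Phys. Rev. E **60**, 5073 (1999); arXiv:cond-mat/9903262.

[7] V. S. Zykov and K. Showalter, Phys. Rev. Lett. **94**, 068302 (2005).

[8] J.-S. Guo, H. Ninomiya and J.-C. Tsai, Physica D **239**, 230 (2010).

[9] Y.-Y. Chen, Y. Kohsaka and H. Ninomiya, Discrete Contin. Dyn. Syst. B **19**, 697 (2014).

[10] V. A. Davydov, N. Manz, O. Steinbock and S. C. Müller, Europhys. Lett. **59**, 344 (2002).

[11] H. Dierckx, E. Brisard, H. Verschelde and A. V. Panfilov, Phys. Rev. E **88**, 012908 (2013); arXiv:1301.5469.

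[12] V. Venkatesh, F. Vafa, M. C. Pedersen and A. Doostmohammadi, arXiv:2601.11321 (2026).

[13] A. Talidou, A. Burchard and I. M. Sigal, arXiv:2004.06878 (2020).
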